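\documentclass[11pt]{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}

\title[Gauged Killing--Yano forms and radar coordinates]{Conformal geodesics, gauged Killing--Yano forms and radar coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kry\'nski has characterized the non-null conformal geodesics of an anti-self-dual 4-manifold as the zero curves of gauged conformal Killing--Yano (CKY) 2-forms along which the gauge curvature vanishes. We give a simpler proof. In one direction, a single contraction of the Ricci identity, read in a suitable gauge, identifies the curvature on the zero curve with the conformal geodesic equation. In the other, we write the CKY form down: it is the self-dual part of $d\rho\wedge d\tau$, where $\tau$ and $\rho$ are the radar time and the squared radar distance of the curve.
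\end{abstract}

\maketitle

\section{Introduction}
In \cite{Kr}, Kry\'nski describes the conformal geodesics of an anti-self-dual 4-manifold by means of conformal Killing--Yano (CKY) 2-forms coupled to an abelian gauge field. Ordinary CKY forms were already known to give first integrals of conformal geodesics \cite{DT2,GST} and, under further hypotheses, to vanish along such curves \cite{GST,CGS}. On a curved manifold, however, they need not exist. The gauged equation, which comes from the study of shear-free congruences \cite{DR,BCK}, has enough solutions to account for every non-null conformal geodesic. The purpose of this note is to give a short proof of that fact.

As in \cite{Kr}, all considerations are local and all objects are holomorphic. Let $(M,[g])$ be an oriented conformal 4-manifold which is anti-self-dual, that is, $W^+=0$. We fix a metric $g$ in the class, with Levi-Civita connection $\nabla$. Let $(E,\nabla^E)$ be a line bundle with connection, and let $\omega$ be an $E$-valued 2-form. After trivializing $E$ we have $\nabla^E=d+\cA$, and $E$-valued tensors are differentiated by $D=\nabla+\cA$. The gauged CKY equation is
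\begin{equation}\label{eq:gCKY}
D_X\omega=\tfrac13\iota_Xd_\cA\omega-\tfrac13X^\flat\wedge\delta_\cA\omega,\qquad *\omega=\omega,
\end{equation}
where $d_\cA\omega=d\omega+\cA\wedge\omega$ and $\delta_\cA\omega=\delta\omega-\iota_{\cA^\sharp}\omega$. The curvature of $\nabla^E$ is subject to
\begin{equation}\label{eq:ASD}
f=d\cA,\qquad *f=-f.
\end{equation}
Throughout, we put $\xi=-\tfrac13\delta_\cA\omega$ and $K=\xi^\sharp$. The following is \cite[Theorem 1.1]{Kr}, with the first part in the sharper form of \cite[Theorem 5.1]{Kr}.

\begin{theorem}\label{thm:main}
Let $(M,[g])$ be an anti-self-dual 4-manifold.
\begin{enumerate}
\item If $(E,\nabla^E,\omega)$ solves \eqref{eq:gCKY} and \eqref{eq:ASD} with $K$ non-null, then each component $\gamma$ of $\{\omega=0\}$ is a regular curve tangent to $K$. It is a conformal geodesic if and only if $f(x)=0$ for all $x\in\gamma$.
\item Every sufficiently small segment $\gamma$ of a non-null conformal geodesic is the zero set of such a solution, and $f(x)=0$ for all $x\in\gamma$.
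\end{enumerate}
\end{theorem}

The proof in \cite{Kr} is the only earlier one known to us. For part (1), it rescales the metric to make $\gamma$ a geodesic and then solves for components of the second derivative of $\xi$ in an adapted frame. We keep its two opening moves, a rank computation and a contraction of the Ricci identity, the latter being classical in the ungauged case \cite{Tachibana}. But we use the contracted identity off the zero set as well, and we choose the gauge $g(K,K)=1$. In this gauge $\cA$ is expressed through $K$ (compare \cite[Section V]{BCK}), and $f$ can be computed directly. Neither the rescaling nor the frame computation is needed.

For part (2), the proof in \cite{Kr} builds a line bundle from a ruled surface in the twistor space and a square root of the canonical bundle. It then applies the Ward correspondence, adapts an argument of \cite{DT}, and uses a cohomology sequence to see that $K$ is non-null. We replace this by the formula
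\begin{equation}\label{eq:omega}
\omega=(d\rho\wedge d\tau)^+,
\end{equation}
where $\beta^+=\tfrac12(\beta+*\beta)$, and the functions $\tau,\rho$ are obtained by applying Weierstrass preparation to the squared distance from $\gamma(t)$. The potential $\cA$ is then a quotient of two explicit functions. The only input from twistor theory is the existence of $\alpha$-surfaces \cite{Penrose}.

The ingredients of \eqref{eq:omega} are familiar in relativity. The squared distance is twice Synge's world function \cite{Synge}, and $\tau,\rho$ are complex versions of radar coordinates \cite{Perlick}. Light cones with vertices on a complex curve are a standard source of shear-free congruences; see \cite{AN}, and \cite{Bailey} for a twistor treatment of world lines. The hypersurface $H$ in Section \ref{sec:construction} is the preimage of the ruled surface of \cite{Kr}, and the use of Liouville's theorem to recover a potential is due to Ward \cite{Ward}.

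Section \ref{sec:prelim} fixes conventions, and Section \ref{sec:flat} explains \eqref{eq:omega} for a straight line. Section \ref{sec:zero} treats the zero curve of a given solution. Section \ref{sec:construction} constructs a solution from a given curve and completes the proof of Theorem \ref{thm:main}. It ends with a by-product, uniqueness up to gauge, which was left open in \cite{Kr}.

\section{Preliminaries on conformal geodesics and 2-forms}\label{sec:prelim}
We use $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $Ric^\sharp(X)=\sum_iR(X,e_i)e_i$, where $(e_i)$ is an orthonormal frame. Conformal geodesics are regarded as unparametrized curves. Let $\gamma$ be a non-null curve with unit tangent $v$ and acceleration $a=\nabla_vv$. It is a conformal geodesic when the normal part of $\nabla_va-P^\sharp(v)$ vanishes, $P$ being the Schouten tensor (see \cite{BE} and \cite[Section 2]{Kr}). In dimension four $P-\tfrac12Ric$ is a multiple of $g$, so the condition is
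\begin{equation}\label{eq:circle}
g(\nabla_va,X)=\tfrac12Ric(v,X)\qquad\text{for all }X\perp v.
\end{equation}

For any form $\eta$ the Hodge star satisfies
\begin{equation}\label{eq:star}
\iota_X{*\eta}=*(\eta\wedge X^\flat).
\end{equation}
In particular, $*(X^\flat\wedge Y^\flat)$ is annihilated by $X$ and by $Y$. It follows that
\begin{equation}\label{eq:rank}
2\iota_Y(X^\flat\wedge Y^\flat)^+=g(X,Y)Y^\flat-g(Y,Y)X^\flat.
\end{equation}
Thus, for non-null $Y$, the map $X\mapsto(X^\flat\wedge Y^\flat)^+$ has kernel $\C Y$ and is onto the 3-dimensional space $\Lambda^2_+$ of self-dual forms. Similarly, if $v$ is a unit vector, the forms $v^\flat\wedge\eta-*(v^\flat\wedge\eta)$ with $\eta(v)=0$ have contraction $\eta$ with $v$, and so they exhaust $\Lambda^2_-$. Hence
\begin{equation}\label{eq:ASDform}
\beta=v^\flat\wedge\iota_v\beta-*(v^\flat\wedge\iota_v\beta)\qquad\text{for all }\beta\in\Lambda^2_-.
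\end{equation}

For self-dual $\omega$, the relation $\delta_\cA=-{*d_\cA*}$ gives $d_\cA\omega=-3{*\xi}$. By \eqref{eq:star}, equation \eqref{eq:gCKY} therefore takes the form
\begin{equation}\label{eq:reduced}
D_X\omega=2(X^\flat\wedge\xi)^+.
\end{equation}
Moreover, every 1-form $\eta$ satisfies
\begin{equation}\label{eq:trace}
\sum_i2\iota_{e_i}(e_i^\flat\wedge\eta)^+=3\eta.
\end{equation}
So if \eqref{eq:reduced} holds at a point with some 1-form in place of $\xi$, that 1-form equals $-\tfrac13\delta_\cA\omega$.

\section{Flat case}\label{sec:flat}
The following example is the model for the general construction. Take $g=\sum_{i=0}^3dx_i^2$ on $\C^4$ and $\gamma(t)=(t,0,0,0)$. The squared distance between $x$ and $\gamma(t)$ is
\[
(t-\tau)^2+\rho,\qquad\text{where}\quad\tau=x_0,\quad\rho=x_1^2+x_2^2+x_3^2.
\]
The form \eqref{eq:omega} is $2\sum_{i=1}^3x_i(dx_i\wedge dx_0)^+$. It vanishes exactly on $\gamma$ and solves \eqref{eq:reduced} with $\cA=0$ and $\xi=dx_0$.

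The roots $\tau\pm\sqrt{-\rho}$ are the times at which $\gamma$ crosses the null cone of $x$. In other words, $\tau$ is the radar time of $x$ and $\rho$ is, up to sign, its squared radar distance. This description of $\tau$ and $\rho$ makes sense for any non-null curve and any metric.

\section{Zero curves of gauged CKY forms}\label{sec:zero}
In this section $(\cA,\omega)$ is a solution of \eqref{eq:gCKY} and \eqref{eq:ASD}. The condition $W^+=0$ is not used. We write $B_X=D_X\xi$, $B(X,Y)=B_X(Y)$ and $f^\sharp(X)=(\iota_Xf)^\sharp$.

\begin{lemma}\label{lemma:B}
At every point and for every vector $X$,
\begin{equation}\label{eq:B}
2B(X,X)=\omega\bigl(X,Ric^\sharp(X)-f^\sharp(X)\bigr).
\end{equation}
At the zeros of $\omega$, the tensor $B$ is an anti-self-dual 2-form.
\end{lemma}

\begin{proof}
By \eqref{eq:reduced}, the Ricci identity for $\omega$ reads
\[
2(Y^\flat\wedge B_X)^+-2(X^\flat\wedge B_Y)^+=R(X,Y)\omega+f(X,Y)\omega.
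\]
Put $Y=e_i$, apply $\iota_{e_i}$ and sum over $i$. The first term gives $3B_X$, by \eqref{eq:trace}. With $\beta=\sum_ie_i^\flat\wedge B_{e_i}$, formula \eqref{eq:star} gives
\[
\sum_i2\iota_{e_i}(X^\flat\wedge B_{e_i})^+=B_X-(\tr B)X^\flat-\iota_X{*\beta}.
\]
Evaluating the contracted identity on a vector $Z$, we obtain
\begin{equation}\label{eq:contracted}
\begin{aligned}
&2B(X,Z)+(\tr B)g(X,Z)+(*\beta)(X,Z)\\
&\qquad=\omega\bigl(Z,Ric^\sharp(X)-f^\sharp(X)\bigr)-\sum_i\omega\bigl(e_i,R(X,e_i)Z\bigr).
\end{aligned}
\end{equation}
Take $Z=X$. The term with $*\beta$ vanishes, and so does the last sum, because $g(R(X,e_i)X,e_j)$ is symmetric in $i,j$. The trace of the remaining equation gives $6\tr B=0$, since $\omega$ is orthogonal both to the symmetric tensor $Ric$ and to the anti-self-dual form $f$. This proves \eqref{eq:B}.

At a zero of $\omega$, equation \eqref{eq:B} says that $B$ is skew. Then $\beta=2B$, and \eqref{eq:contracted} becomes $B+*B=0$.
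\end{proof}

\begin{theorem}\label{thm:zero}
If $K$ is non-null, then each component $\gamma$ of $\{\omega=0\}$ is a regular curve tangent to $K$, and along $\gamma$
\begin{equation}\label{eq:force}
\tfrac32f(v,X)=\tfrac12Ric(v,X)-g(\nabla_va,X)\qquad\text{for all }X\perp v.
\end{equation}
Consequently, $\gamma$ is a conformal geodesic if and only if $f$ vanishes at all points of $\gamma$.
\end{theorem}

\begin{proof}
At a zero of $\omega$ we have $\nabla_X\omega=2(X^\flat\wedge K^\flat)^+$. By \eqref{eq:rank}, this map of $X$ is onto $\Lambda^2_+$ with kernel $\C K$. The first claim follows from the implicit function theorem.

A change of trivialization multiplies $\omega$ and $K$ by an arbitrary nowhere vanishing function and preserves $f$. So we may assume that $g(K,K)=1$ on a neighbourhood of a given point of $\gamma$, and that $v=K|_\gamma$. Then $g(\nabla_XK,K)=0$, which means that
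\[
\cA(X)=B(X,K)
\]
on the whole neighbourhood. On $\gamma$ the tensor $B$ is skew. Hence $\cA(v)=0$, so $B_v=\nabla_v\xi=a^\flat$, and therefore $\cA=-a^\flat$ at the points of $\gamma$. For $X\perp v$ this gives
\begin{equation}\label{eq:dA}
\begin{aligned}
f(v,X)&=(\nabla_v\cA)(X)-X\bigl(\cA(K)\bigr)+\cA(\nabla_XK)\\
&=-g(\nabla_va,X)-X\bigl(B(K,K)\bigr)-B(X,a),
\end{aligned}
\end{equation}
where the last term uses $g(a,K)=0$. That term is zero: by Lemma \ref{lemma:B} and \eqref{eq:ASDform} we have $B=v^\flat\wedge a^\flat-*(v^\flat\wedge a^\flat)$, so $\iota_aB$ is a multiple of $v^\flat$. For the middle term, differentiate \eqref{eq:B} evaluated on $K$. Since $\omega=0$ on $\gamma$, and $\iota_v\nabla_X\omega=-X^\flat$ by \eqref{eq:rank}, we get
\[
X\bigl(B(K,K)\bigr)=\tfrac12(\nabla_X\omega)\bigl(v,Ric^\sharp(v)-f^\sharp(v)\bigr)=\tfrac12f(v,X)-\tfrac12Ric(v,X).
\]
Substitution in \eqref{eq:dA} yields \eqref{eq:force}.

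By \eqref{eq:circle} and \eqref{eq:force}, $\gamma$ is a conformal geodesic exactly when $\iota_vf=0$ along $\gamma$. By \eqref{eq:ASDform}, this is the same as $f=0$ at the points of $\gamma$.
\end{proof}

\section{Gauged CKY forms vanishing on a given curve}\label{sec:construction}
We first recall the standard spinor notation. Locally $TM=S\otimes S'$ and $g=\epsilon\otimes\epsilon'$, where $S,S'$ are rank two bundles with area forms $\epsilon,\epsilon'$. The connection $\nabla$ is induced by connections on $S$ and $S'$ preserving these forms. The $\alpha$-planes are the totally null planes $S\otimes\pi$, with $\pi$ in the 6-dimensional manifold $N=S'\setminus0$.

Fix a frame $\lambda_0,\lambda_1$ of $S$ with $\epsilon(\lambda_0,\lambda_1)=1$. For $\pi\in N$ put $X_j=\lambda_j\otimes\pi$, and let $L_j$ be the horizontal lift of $X_j$ at $\pi$. A 2-form $\beta$ defines a function on $N$ by
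\[
\widehat\beta(\pi)=\beta(X_0,X_1).
\]
The map $\beta\mapsto\widehat\beta$ has kernel $\Lambda^2_-$ and identifies $\Lambda^2_+$ with the quadratic forms on $S'$. The derivative of $\widehat\beta$ along the horizontal lift of a vector $X$ is $\widehat{\nabla_X\beta}$.

Anti-self-duality enters through Penrose's theorem \cite{Penrose} (see also \cite[Theorem 4.1]{AHS}): \emph{if $W^+=0$, then the distribution $\cD$ on $N$ spanned by $L_0,L_1$ is integrable.} Indeed, the horizontal part of $[L_0,L_1]$ always lies in $\cD$, while the vertical part $-R(X_0,X_1)\pi$ is a constant multiple of the Weyl spinor $W^+$ contracted three times with $\pi$.

The first assertion below is the well-known spinor form of the CKY equation (cf.\ \cite{BCK,DT}).

\begin{lemma}\label{lemma:spinor}
Let $\omega$ be a self-dual 2-form and $\cA$ a 1-form on a connected open set. Then \eqref{eq:gCKY} is equivalent to
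\begin{equation}\label{eq:lax}
L_j\widehat\omega+\cA(X_j)\,\widehat\omega=0,\qquad j=0,1.
\end{equation}
If these equations hold and $\omega\not\equiv0$, then \eqref{eq:ASD} holds as well.
\end{lemma}

\begin{proof}
Equation \eqref{eq:lax} says that $D\omega$ lies in the kernel of the multiplication map
\[
T^*M\otimes\Lambda^2_+=S^*\otimes S'^*\otimes\Sym^2S'^*\longrightarrow S^*\otimes\Sym^3S'^*.
\]
This map is onto, so its kernel has dimension $12-8=4$. The kernel contains the tensors $X\mapsto(X^\flat\wedge\eta)^+$, because $X^\flat$ vanishes on any $\alpha$-plane containing $X$. By \eqref{eq:trace} these tensors form a 4-dimensional space. Hence \eqref{eq:lax} is equivalent to \eqref{eq:reduced}.

On each leaf of $\cD$, equation \eqref{eq:lax} reads $d\widehat\omega=-\widehat\omega\cA$. Applying $d$ shows that $\widehat\omega f$ vanishes on the leaf, that is, $\widehat\omega\widehat f=0$. Since $\widehat\omega\not\equiv0$, we get $\widehat f=0$.
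\end{proof}

\begin{theorem}\label{thm:construction}
Let $\gamma$ be any non-null curve in an anti-self-dual 4-manifold, and let $p\in\gamma$. Near $p$ there is a solution $(\cA,\omega)$ of \eqref{eq:gCKY} and \eqref{eq:ASD} such that $K$ is non-null and $\{\omega=0\}=\gamma$.
\end{theorem}

\begin{proof}
\emph{The form $\omega$.} Parametrize $\gamma$ by arc length, with $\gamma(0)=p$. For $(x,t)$ near $(p,0)$ put
\[
\Gamma(x,t)=g(y,y),\qquad y=\exp_{\gamma(t)}^{-1}(x).
\]
Since $\Gamma(p,t)=t^2+O(t^3)$, the Weierstrass preparation theorem writes $\Gamma$ as a nowhere vanishing function $u$ times a monic quadratic polynomial in $t$. Completing the square, we have
\begin{equation}\label{eq:radar}
\Gamma(x,t)=u(x,t)\bigl((t-\tau(x))^2+\rho(x)\bigr)
\end{equation}
with $\tau,\rho$ holomorphic near $p$. Define $\omega$ by \eqref{eq:omega}.

At the points $(\gamma(t),t)$ we have $y=0$. So $\Gamma$ and all its first derivatives vanish there, and its Hessian in $x$ is $2g$. By \eqref{eq:radar}, this means that along $\gamma$
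\[
\tau(\gamma(t))=t,\qquad d\rho=0,\qquad 2g=u\,(2\,d\tau\otimes d\tau+\nabla d\rho).
\]
The first two equations give $d\tau(v)=1$ and $\nabla_vd\rho=0$. Inserting $v$ in the third gives $v^\flat=u\,d\tau$, whence $u=1$. Therefore, along $\gamma$,
\begin{equation}\label{eq:jet}
\omega=0,\qquad\nabla_X\omega=(\nabla_Xd\rho\wedge d\tau)^+=2(X^\flat\wedge v^\flat)^+.
\end{equation}
By \eqref{eq:rank}, the map $X\mapsto\nabla_X\omega$ at $p$ is onto $\Lambda^2_+$. It follows that $\{\omega=0\}=\gamma$ near $p$. It also follows that $d\widehat\omega\neq0$ at every point $\pi_0$ of the fibre $N_p$, so $H=\{\widehat\omega=0\}$ is a smooth 5-dimensional hypersurface near $\pi_0$.

\emph{The hypersurface $H$ is tangent to $\cD$.} For $\pi\in N_{\gamma(t)}$ and small $\lambda\in S_{\gamma(t)}$, let $\Phi(t,\pi,\lambda)\in N$ be the parallel transport of $\pi$ along the geodesic
\[
s\mapsto\exp_{\gamma(t)}(s\,\lambda\otimes\pi),\qquad0\le s\le1.
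\]
The velocity of this geodesic is the tensor product of the parallel transports of $\lambda$ and $\pi$, so the path traced by $\pi$ is tangent to $\cD$. Thus $\lambda\mapsto\Phi(t,\pi,\lambda)$ parametrizes a piece of the leaf of $\cD$ through $\pi$. This piece projects to the surface $\Sigma=\exp_{\gamma(t)}(S\otimes\pi)$, and the tangent plane of $\Sigma$ below a point $\pi'$ of the leaf is $S\otimes\pi'$.

The vectors in $S\otimes\pi$ are null, so $\Gamma(\cdot,t)=0$ on $\Sigma$. By \eqref{eq:radar}, we have $\rho=-(t-\tau)^2$ on $\Sigma$, with $t$ constant. Hence $d\rho\wedge d\tau$ restricts to zero on $\Sigma$, which says that $\widehat\omega=0$ on the leaf. We conclude that $\Phi$ takes values in $H$.

The domain of $\Phi$ is 5-dimensional, and $\Phi$ is an immersion at $(0,\pi_0,0)$. Indeed, varying $\pi$ gives the vertical directions, while varying $t$ and $\lambda$ gives directions projecting to $v$ and $S\otimes\pi_0$, and the non-null vector $v$ is not in $S\otimes\pi_0$. So $\Phi$ parametrizes $H$ near $\pi_0$. There $H$ is a union of pieces of leaves, and consequently $L_j\widehat\omega=0$ on $H$.

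\emph{The potential $\cA$.} Since $d\widehat\omega\neq0$ at $\pi_0$, the quotients
\[
A_j=-\,L_j\widehat\omega/\widehat\omega,\qquad j=0,1,
\]
are holomorphic near each $\pi_0\in N_p$. They are homogeneous of degree one in $\pi$, and the projective line $\mathbb P(S'_p)$ is compact. So they are holomorphic on all of $N|_U$ for some neighbourhood $U$ of $p$. By Liouville's theorem, a holomorphic function on $\C^2\setminus0$ which is homogeneous of degree one is linear. Hence $A_j=\cA(\lambda_j\otimes\pi)$ for a holomorphic 1-form $\cA$ on $U$.

This is \eqref{eq:lax}, so Lemma \ref{lemma:spinor} gives \eqref{eq:gCKY} and \eqref{eq:ASD}. Finally, \eqref{eq:jet} and \eqref{eq:trace} show that $K=v$ along $\gamma$. Thus $K$ is non-null near $p$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}
Part (1) is contained in Theorem \ref{thm:zero}. For part (2), apply Theorem \ref{thm:construction} to the given conformal geodesic, and let $E$ be the trivial bundle with $\nabla^E=d+\cA$. The zero curve of $\omega$ is a conformal geodesic, so $f$ vanishes at its points by Theorem \ref{thm:zero}. \qed

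\subsection*{Uniqueness}
The solution in Theorem \ref{thm:construction} is unique near $p$ up to a change of trivialization. To see this, let $(\cA',\omega')$ be another one. By \eqref{eq:lax}, the function $\widehat{\omega'}$ satisfies a homogeneous linear ODE along each of the paths defining $\Phi$, with initial value zero. It therefore vanishes on $H$ near $N_p$. The quotient $h=\widehat{\omega'}/\widehat\omega$ is then holomorphic and homogeneous of degree zero, so it is a function on a neighbourhood of $p$ in $M$. Thus $\omega'=h\omega$, and $h(p)\neq0$ because $\nabla\omega'\neq0$ at $p$. Equation \eqref{eq:lax} now gives $\cA'=\cA-dh/h$.

\end{document}
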